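\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The generalized Goodman conjecture\\ for subordinate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Avkhadiev and Wirths that Goodman's sharp
coefficient bound for meromorphic univalent functions holds for all functions
subordinate to them. The bound even holds under quasi--subordination, and it
yields a sharp Schwarz--Pick inequality for derivatives of every order.
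\end{abstract}

\section{Introduction and results}

By de Branges' theorem \cite{dB85}, the Bieberbach bound holds for univalent
functions and also for all functions subordinate to them, as Rogosinski
\cite{Rog43} had conjectured. For univalent functions with a pole, the sharp
coefficient bound was conjectured by Goodman \cite{Goo56} and is known to be
true. Its extension to subordinate functions is the \textit{generalized Goodman
conjecture}, one of the open problems in the monograph of Avkhadiev and Wirths
\cite[Section 9.3]{AW09}. The purpose of this paper is to prove it.

\medskip

Let $\D$ be the unit disk, and write $[z^n]f$ for the $n$th Taylor coefficient
of $f$ at $0$. A \textit{Schwarz function} is a holomorphic map
$\omega:\D\to\D$ with $\omega(0)=0$. For $0<p<1$, let $\Sc_p$ be the class of
meromorphic univalent functions $g$ on $\D$ with $g(0)=0$, $g'(0)=1$ and
$g(p)=\infty$. We write $\Sc_1$ for the usual class of holomorphic univalent
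functions with $g(0)=0$ and $g'(0)=1$. For $0<p\le1$, the class $\Sc_p$ contains
\[
 k_p(z):=\frac{z}{(1-pz)(1-z/p)}=\sum_{n=1}^\infty A_n(p)z^n,\qquad
 A_n(p)=\frac{1+p^2+\ldots+p^{2n-2}}{p^{n-1}} .
\]
In particular, $k_1$ is the Koebe function and $A_n(1)=n$. In the holomorphic
case one has the following result.

\begin{known}[de Branges, Robertson]\label{thm:A}
Let $G\in\Sc_1$, let $\omega$ be a Schwarz function, and let $h$ be holomorphic
in $\D$ with $|h|\le1$. Then
\[
 \big|[z^n]\big(h\cdot(G\circ\omega)\big)\big|\le n\qquad\text{for all } n\ge1 .
\]
\end{known}

A function of the form $h\cdot(G\circ\omega)$ is called
\textit{quasi--subordinate} to $G$, and \textit{subordinate} to $G$ if
$h\equiv1$. Robertson \cite{Rob70} deduced Theorem \ref{thm:A} from his
conjecture on odd univalent functions, which was then proved in \cite{dB85}. We
recall the deduction in Section \ref{sec:I}.

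\medskip

Our main result is the meromorphic counterpart of Theorem \ref{thm:A}. Its
special case $h\equiv1$ is the generalized Goodman conjecture.

\begin{theorem}\label{thm:main}
Let $0<p<1$ and $g\in\Sc_p$. Let $\omega$ be a Schwarz function, and let $h$ be
holomorphic in $\D$ with $|h|\le1$. Then the Taylor coefficients $b_n$ of
$f:=h\cdot(g\circ\omega)$ at $0$ satisfy
\begin{equation}\label{eq:main}
 |b_n|\le\frac{1+p^2+\ldots+p^{2n-2}}{p^{n-1}}\qquad\text{for all } n\ge1 .
\end{equation}
Equality holds for some $n\ge2$ if and only if $g=k_p$, $h\equiv\eta$ and
$\omega(z)=\eps z$ with constants $|\eta|=|\eps|=1$.
\end{theorem}

\begin{remark}[Earlier work]
For $h\equiv1$ and $\omega(z)=z$, inequality \eqref{eq:main} is Goodman's
conjecture for $\Sc_p$, which should not be confused with his conjecture on
multivalent functions. Jenkins \cite{Jen62} derived it from the Bieberbach
conjecture by restricting $g$ to the slit disk $\D\setminus[p,1)$. His device is
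also the first step of our proof. For subordinate functions, Avkhadiev and
Wirths obtained partial results, which require the pole to be close to the
origin in terms of $n$ or restrict the geometry of $g(\D)$; see
\cite{AW07b,AW09}. We know of no earlier proof of the general case.
\end{remark}

\begin{remark}[Convolution with polynomials]
Let $g(z)=\sum a_jz^j$ belong to $\Sc_p$, and let $P(z)=\sum_{j=0}^nP_jz^j$
satisfy $|P|\le1$ on $\D$. For $|\zeta|=1$, Theorem \ref{thm:main} with
$\omega(z)=z$ and $h(z)=z^nP(\zeta/z)$ gives
\[
 \bigg|\sum_{j=1}^n a_jP_j\zeta^j\bigg|\le A_n(p).
\]
This is the analogue for $\Sc_p$ of Sheil--Small's generalization \cite{She73}
of the Bieberbach conjecture.
\end{remark}

Theorem \ref{thm:main} has a consequence whose statement involves no univalent
function. When $M\to\infty$, it becomes the classical bound $|b_n|\le4dn$
conjectured by Littlewood.

\begin{corollary}\label{cor:omit}
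Let $0<d<M<\infty$, and let $E\subset\C$ be a continuum which meets both circles
$|w|=d$ and $|w|=M$. If $f$ is meromorphic in $\D$, $f(0)=0$, and $f$ omits $E$,
then
\[
 |[z^n]f|\le d\,\frac{(1+p)^2}{p}\,A_n(p),\qquad\text{where}\quad
 p:=\frac{\sqrt M-\sqrt d}{\sqrt M+\sqrt d}.
\]
Equality holds for every $n$ if $f$ maps $\D$ conformally onto
$\widehat\C\setminus[-M,-d]$.
\end{corollary}

The conjecture arose in the study of Schwarz--Pick inequalities for higher
derivatives, and we now turn to these. Let $\Pi\subset\widehat\C$ be a simply
connected domain with more than one boundary point, let
$w\in\Pi\setminus\{\infty\}$, and let $\Psi$ map $\D$ conformally onto $\Pi$
with $\Psi(0)=w$. Then $R(\Pi,w):=|\Psi'(0)|$ is the \textit{conformal radius}
of $\Pi$ at $w$. We put $p(\Pi,w):=|\Psi^{-1}(\infty)|$ if $\infty\in\Pi$, and
$p(\Pi,w):=1$ otherwise. Throughout the paper,
\[
 c(p):=\frac{4p}{(1+p)^2} .
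\]
This function is an increasing bijection of $(0,1]$ onto itself.

\begin{theorem}\label{thm:SP}
Let $\Omega$ be a simply connected subdomain of a convex domain
$\Omega_0\subsetneq\C$, let $\Pi$ be as above, and let $f:\Omega\to\Pi$ be
meromorphic. For $z\in\Omega$ with $w:=f(z)\ne\infty$, let $p:=p(\Pi,w)$ and
define $q\in(0,p]$ by
\[
 c(q)=c(p)\,\frac{R(\Omega,z)}{R(\Omega_0,z)} .
\]
Then, for every $n\ge1$,
\begin{equation}\label{eq:SP}
 \frac{|f^{(n)}(z)|}{n!}\le\frac{R(\Pi,w)}{R(\Omega,z)^n}
 \left(p+2+\frac1p\right)^{n-1}\frac{1+q+\ldots+q^n}{(1+q)^n}.
\end{equation}
The inequality is sharp for all $n\ge1$ and all $0<q\le p\le1$.
\end{theorem}

\begin{remark}[Chua's conjecture and punishing factors]
If $\Omega=\Omega_0$ and $\infty\notin\Pi$, then $p=q=1$, and the constant in
\eqref{eq:SP} is $(n+1)2^{n-2}$. This is Chua's conjecture \cite{Chu96}, in the
form proved by Avkhadiev and Wirths \cite{AW07a}. The case $q=p<1$ extends it to
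all simply connected targets containing $\infty$. At the other extreme, letting
$q\to0$ gives the constant $(p+2+1/p)^{n-1}$, which is known to be valid for all
simply connected $\Omega\subsetneq\C$; see \cite{AW09}. Theorem \ref{thm:SP}
improves that constant for every $n\ge2$ as soon as the convex hull of $\Omega$
is not the whole plane. The passage from coefficients to derivatives in Section
\ref{sec:appl} follows the method of Avkhadiev and Wirths.
\end{remark}

The proof of \eqref{eq:main} has three steps. The function $f$ may have
infinitely many poles, so the point is to choose a system of slits adapted to
$\omega$ and to control its size.

\medskip

\textit{Step 1:} We remove the preimage $\omega^{-1}([p,1))$ from $\D$ and keep
the component $D^*$ containing $0$. However complicated the preimage may be,
$D^*$ is simply connected, and its conformal radius is at least that of
$\D\setminus[p,1)$.

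\medskip

\textit{Step 2:} Let $\psi$ map $\D$ conformally onto $D^*$ with $\psi(0)=0$.
Then $f\circ\psi$ is quasi--subordinate to a \textit{holomorphic} univalent
function, so Theorem \ref{thm:A} applies to it.

\medskip

\textit{Step 3:} We return to $f$ by composing with $\psi^{-1}$. Loewner's
equation shows that the coefficients of all powers of $\psi^{-1}$ are dominated
by those which belong to the single radial slit $[p,1)$.

\medskip

Sections \ref{sec:loewner} and \ref{sec:radius} contain the tools for Steps 3
and 1, respectively. In Section \ref{sec:I} we prove \eqref{eq:main} in a more
general form, and in Section \ref{sec:II} we determine the cases of equality.
Corollary \ref{cor:omit} and Theorem \ref{thm:SP} are deduced in Section
\ref{sec:appl}.

\section{The radial Loewner equation and inverse coefficients}\label{sec:loewner}

Let $\ell(z):=z/(1+z)^2$. For $0<p\le1$, let $D_p:=\D\setminus[p,1)$, so that
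$D_1=\D$. The function $\ell$ maps $D_p$ conformally onto
$\C\setminus[c(p)/4,\infty)$. Hence
\[
 \varphi_p:=\ell^{-1}\big(\ell/c(p)\big)
\]
maps $D_p$ conformally onto $\D$, with $\varphi_p(0)=0$ and
$\varphi_p'(0)=1/c(p)$. In particular, $R(D_p,0)=c(p)$.

We have $1/k_p=1/\ell-4/c(p)$ and $1/(\ell\circ\varphi_s)=c(s)/\ell$. Therefore
\begin{equation}\label{eq:comp}
 k_p\circ\varphi_s=\frac{k_q}{c(s)}\qquad\text{whenever}\quad c(q)=c(p)\,c(s).
\end{equation}

For $t\ge0$, consider the germ $V_t:=\ell^{-1}(e^t\ell)$ at $0$. It coincides
with $\varphi_p$ when $e^{-t}=c(p)$. For $1\le m\le n$ put
\[
 E_{m,n}(t):=[z^n]\,V_t^{\,m},
\]
where the exponent denotes the $m$th power. By \eqref{eq:comp} with $p=1$,
\begin{equation}\label{eq:sumE}
 \sum_{m=1}^n m\,E_{m,n}(T)=[z^n](k_1\circ\varphi_q)=\frac{A_n(q)}{c(q)}
 \qquad\text{if } e^{-T}=c(q).
\end{equation}

The next lemma is Loewner's classical estimate for the coefficients of inverse
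functions \cite{Loe23}, in the version for bounded maps. We include the proof.

\begin{lemma}\label{lem:loewner}
Let $1\le m\le n$.
\begin{itemize}
\item[(a)] The function $E_{m,n}$ is nondecreasing on $[0,\infty)$ and positive
on $(0,\infty)$. Moreover, $E_{n,n}(t)=e^{nt}$.
\item[(b)] If $\psi$ is a univalent Schwarz function with $\psi'(0)=e^{-T}$,
then
\[
 \big|[z^n](\psi^{-1})^m\big|\le E_{m,n}(T).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Differentiating $\ell\circ V_t=e^t\ell$ with respect to $t$ and $z$ gives
\[
 \partial_tV_t(z)=\frac{\ell(z)}{\ell'(z)}\,V_t'(z)=z\,\frac{1+z}{1-z}\,V_t'(z).
\]
The powers $V_t^{\,m}$ satisfy the same equation, so
\begin{equation}\label{eq:odeE}
 \dot E_{m,n}=nE_{m,n}+2\sum_{j=m}^{n-1}jE_{m,j},\qquad E_{m,n}(0)=\delta_{mn}.
\end{equation}
Equivalently,
\begin{equation}\label{eq:intE}
 E_{m,n}(t)=\delta_{mn}e^{nt}+2\sum_{j=m}^{n-1}j\int_0^te^{n(t-s)}E_{m,j}(s)\,ds .
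\end{equation}
Positivity for $t>0$ follows from \eqref{eq:intE} by induction on $n$, and
monotonicity then follows from \eqref{eq:odeE}.

\smallskip

(b) If $T=0$, then $\psi$ is the identity, so let $T>0$. We use Loewner's
theorem (\cite{Loe23}, \cite[Chapter III]{Gol69}) in the following form. Every
univalent Schwarz function $\psi$ with $0<\psi'(0)<1$ is a locally uniform limit
of functions $w_\tau$, where $\tau>0$ and $w_t$ solves
\[
 \dot w_t(z)=-w_t(z)\,\frac{1+\kappa(t)w_t(z)}{1-\kappa(t)w_t(z)},\qquad w_0(z)=z,
\]
for a piecewise continuous function $\kappa:[0,\tau]\to\partial\D$. Here
$w_\tau'(0)=e^{-\tau}$. Both sides of the asserted inequality are continuous
under such limits, so we may assume that $\psi=w_T$.

The inverse germs $v_t:=w_t^{-1}$ satisfy
\[
 \partial_tv_t(z)=z\,\frac{1+\kappa(t)z}{1-\kappa(t)z}\,v_t'(z),\qquad v_0(z)=z,
\]
and their powers satisfy the same differential equation. Thus
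$e_{m,n}(t):=[z^n]v_t^{\,m}$ obeys
\[
 e_{m,n}(t)=\delta_{mn}e^{nt}
 +2\sum_{j=m}^{n-1}j\int_0^te^{n(t-s)}\kappa(s)^{n-j}e_{m,j}(s)\,ds .
\]
Comparing with \eqref{eq:intE}, we get $|e_{m,n}(t)|\le E_{m,n}(t)$ for all
$t\in[0,T]$ by induction on $n$.
\end{proof}

\section{A conformal radius estimate}\label{sec:radius}

The following lemma says that pulling a slit back by a Schwarz function cannot
decrease the conformal radius of its complement. It rests on the maximum
principle, in the manner of Lindel\"of's principle for Green functions.

\begin{lemma}\label{lem:radius}
Let $0<p\le1$, let $\omega$ be a Schwarz function, and let $D^*$ be the
component of $\omega^{-1}(D_p)$ which contains $0$. Then $D^*$ is simply
connected, and
\[
 R(D^*,0)\ge c(p).
\]
\end{lemma}

\begin{proof}
For $p=1$ we have $D^*=\D$, so let $p<1$.

\smallskip

(i) Let $\gamma$ be a polygonal Jordan curve in $D^*$, with interior
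$U\subset\D$. The closed curve $\omega\circ\gamma$ does not meet the ray
$[p,\infty)$. Its winding number about each point of this ray is therefore zero.
By the argument principle, $\omega$ takes no value in $[p,1)$ on $U$. Hence the
connected set $U\cup\gamma$ lies in $\omega^{-1}(D_p)$, and so in $D^*$. This
shows that $D^*$ is simply connected.

\smallskip

(ii) Let $\varphi^*$ map $D^*$ conformally onto $\D$ with $\varphi^*(0)=0$. The
functions
\[
 u(w):=\log\left|\frac{\varphi_p(w)}{w}\right|,\qquad
 u^*(z):=\log\left|\frac{\varphi^*(z)}{z}\right|
\]
are harmonic in $D_p$ and $D^*$, respectively. The Schwarz lemma for
$\varphi_p^{-1}$ gives $u\ge0$, and clearly $u^*(z)\le\log(1/|z|)$.

We claim that
\begin{equation}\label{eq:limsup}
 \limsup_{D^*\ni z\to\zeta}\big(u^*(z)-u(\omega(z))\big)\le0
 \qquad\text{for every }\zeta\in\partial D^* .
\end{equation}
For $|\zeta|=1$ this follows from the two inequalities just noted. If
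$|\zeta|<1$, then $\omega(\zeta)\in[p,1)$, because $D^*$ is a component of the
open set $\omega^{-1}(D_p)$. Hence $|\varphi_p(\omega(z))|\to1$ as $z\to\zeta$
in $D^*$. By the Schwarz lemma for $\omega$,
\[
 u(\omega(z))\to\log\frac1{|\omega(\zeta)|}\ge\log\frac1{|\zeta|},
\]
which proves \eqref{eq:limsup}.

The maximum principle now gives $u^*\le u\circ\omega$ in $D^*$. At $z=0$ this
reads $\log(1/R(D^*,0))\le\log(1/c(p))$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Part I (Inequality)}\label{sec:I}

We first recall why Theorem \ref{thm:A} holds. Write $G(z)=zC(z)^2$ with
$C(z)=\sum_{j\ge0}C_jz^j$ and $C_0=1$. Robertson's inequality, proved in
\cite{dB85}, states that $\sum_{j<n}|C_j|^2\le n$ for all $n\ge1$. Let
$Q(z):=\sum_{j<n}C_jz^j$. The functions $h\cdot(G\circ\omega)$ and
$h\,\omega\cdot(Q\circ\omega)^2$ have the same $n$th coefficient. By
Littlewood's subordination theorem, its modulus is at most
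\[
 \|h\,\omega\cdot(Q\circ\omega)^2\|_{H^1}\le\|Q\circ\omega\|_{H^2}^2
 \le\|Q\|_{H^2}^2\le n .
\]

Inequality \eqref{eq:main} is the case $D=\D$ of the next theorem. The
additional generality will be used for Theorem \ref{thm:SP}.

\begin{theorem}\label{thm:general}
Let $0<p\le1$ and $g\in\Sc_p$. Let $D\subseteq\D$ be a simply connected domain
containing $0$, put $r:=R(D,0)$, and define $q$ by $c(q)=r\,c(p)$. Let
$\omega:D\to\D$ and $h:D\to\overline\D$ be holomorphic with $\omega(0)=0$. Then
the Taylor coefficients $b_n$ of $f:=h\cdot(g\circ\omega)$ at $0$ satisfy
\[
 |b_n|\le\frac{A_n(q)}{r}\qquad\text{for all } n\ge1 .
\]
\end{theorem}

\begin{proof}
Define $T\ge0$ by $e^{-T}=c(q)$.

\medskip

\textit{Step 1:} Let $\chi$ map $\D$ conformally onto $D$ with $\chi(0)=0$ and
$\chi'(0)=r$. Apply Lemma \ref{lem:radius} to the Schwarz function
$\omega\circ\chi$, and let $\psi^*$ map $\D$ conformally onto the resulting
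domain $D^*$, with $\psi^*(0)=0$ and $(\psi^*)'(0)>0$. Then
$\psi:=\chi\circ\psi^*$ is a univalent Schwarz function such that
\[
 \psi(\D)\subseteq D,\qquad \omega(\psi(\D))\subseteq D_p,\qquad
 \psi'(0)\ge r\,c(p)=e^{-T}.
\]
Thus $\psi'(0)=e^{-T^*}$ for some $T^*\in[0,T]$.

\medskip

\textit{Step 2:} The function $g$ has no pole in $D_p$, so
\[
 G:=\frac{g\circ\varphi_p^{-1}}{c(p)}
\]
belongs to $\Sc_1$. By Step 1, $\omega^*:=\varphi_p\circ\omega\circ\psi$ is a
Schwarz function. Hence
\[
 F:=\frac{f\circ\psi}{c(p)}=(h\circ\psi)\cdot(G\circ\omega^*)
\]
is quasi--subordinate to $G$. By Theorem \ref{thm:A}, its coefficients $F_m$
satisfy $|F_m|\le m$.

\medskip

\textit{Step 3:} Near $0$ we have $f=c(p)\,F\circ\psi^{-1}$, that is,
\begin{equation}\label{eq:bn}
 b_n=c(p)\sum_{m=1}^nF_m\,[z^n](\psi^{-1})^m .
\end{equation}
Lemma \ref{lem:loewner} and \eqref{eq:sumE} now give
\begin{equation}\label{eq:chain}
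 |b_n|\le c(p)\sum_{m=1}^n|F_m|\,E_{m,n}(T^*)
 \le c(p)\sum_{m=1}^nm\,E_{m,n}(T)=\frac{A_n(q)}{r}.
\end{equation}
\end{proof}

\section{Proof of Theorem \ref{thm:main}, Part II (Equality)}\label{sec:II}

The functions $\eta k_p(\eps z)$ give equality in \eqref{eq:main} for every $n$.
Conversely, suppose that $|b_n|=A_n(p)$ for some $n\ge2$. We use the notation of
Section \ref{sec:I} with $D=\D$, so $r=1$ and $q=p$. Since $p<1$, we have $T>0$.

\medskip

(i) By Lemma \ref{lem:loewner} (a), all the numbers $E_{m,n}(T)$ with
$1\le m\le n$ are positive. Equality in \eqref{eq:chain} therefore forces
\[
 |F_m|=m\quad\text{and}\quad E_{m,n}(T^*)=E_{m,n}(T)\qquad\text{for } 1\le m\le n .
\]
Taking $m=n$ gives $T^*=T$, that is, $\psi'(0)=c(p)$. Taking $m=1$ then gives
\[
 1=|F_1|=\frac{|h(0)\,\omega'(0)|\,\psi'(0)}{c(p)}=|h(0)|\,|\omega'(0)| .
\]
By the maximum principle and the Schwarz lemma, $h\equiv\eta$ and
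$\omega(z)=\eps z$ with $|\eta|=|\eps|=1$.

\medskip

(ii) It follows from (i) that $|[z^n]g|=A_n(p)$. Let $G_m$ be the coefficients
of the function $G\in\Sc_1$ from Step 2. Since $g=c(p)\,G\circ\varphi_p$, we
obtain from \eqref{eq:sumE} that
\[
 \bigg|\sum_{m=1}^nG_m\,E_{m,n}(T)\bigg|=\sum_{m=1}^nm\,E_{m,n}(T).
\]
Here $G_1=1$, $|G_m|\le m$, and all the weights are positive. Hence $G_m=m$ for
$1\le m\le n$, and in particular $G_2=2$. The equality case of Bieberbach's
inequality $|G_2|\le2$ shows that $G=k_1$. By \eqref{eq:comp},
$g=c(p)\,k_1\circ\varphi_p=k_p$ on $D_p$, and therefore on $\D$. \qed

\section{Proofs of Corollary \ref{cor:omit} and Theorem \ref{thm:SP}}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:omit}]
Let $\Pi$ be the component of $\widehat\C\setminus E$ which contains $0$. It is
simply connected and contains $f(\D)$. With $s:=p(\Pi,0)$, we can write
$\Pi=a\,g(\D)$, where $a\in\C\setminus\{0\}$ and $g\in\Sc_s$. Then
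$f=a\,g\circ\omega$ for a Schwarz function $\omega$. Theorem \ref{thm:main}, or
Theorem \ref{thm:A} if $s=1$, gives
\[
 |[z^n]f|\le|a|\,A_n(s).
\]

We claim that
\begin{equation}\label{eq:as}
 |a|\le d\,(s+2+1/s)\qquad\text{and}\qquad s\ge p .
\end{equation}
For $s=1$ this follows from Koebe's one--quarter theorem. Let $s<1$ and
$w\in E$. Then $g$ omits $v:=w/a$, so $g/(1-g/v)$ belongs to $\Sc_1$. This
function takes the value $-v$ at $s$, and the growth theorem yields
\[
 \frac{s}{(1+s)^2}\le\frac{|w|}{|a|}\le\frac{s}{(1-s)^2}.
\]
Choosing $|w|=d$ gives the first inequality in \eqref{eq:as}. Choosing also
$|w|=M$ gives
\[
 \left(\frac{1+p}{1-p}\right)^2=\frac Md\le\left(\frac{1+s}{1-s}\right)^2,
\]
which proves the second.

The function $x\mapsto(x+2+1/x)A_n(x)$ is a linear combination of the functions
$x^j+x^{-j}$, $0\le j\le n$, with nonnegative coefficients. It is therefore
nonincreasing on $(0,1]$, and the asserted bound follows from \eqref{eq:as}.

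Finally, $d(p+2+1/p)\,k_p$ maps $\D$ conformally onto
$\widehat\C\setminus[-M,-d]$. Every other conformal map onto this domain which
fixes $0$ differs from it by a rotation of $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SP}]
Put $R_0:=R(\Omega_0,z)$ and $r:=R(\Omega,z)/R_0$. Let $\Phi$ map $\D$
conformally onto $\Omega_0$ with $\Phi(0)=z$ and $\Phi'(0)=R_0$. The domain
$D:=\Phi^{-1}(\Omega)$ is simply connected, and $R(D,0)=r$. We consider
$F:=f\circ\Phi-w$ on $D$.

\smallskip

(i) Choose a conformal map $\Psi:\D\to\Pi$ with $\Psi(0)=w$, and with
$\Psi(p)=\infty$ if $p<1$. Then $g:=(\Psi-w)/\Psi'(0)$ belongs to $\Sc_p$, and
$F=\Psi'(0)\,g\circ\omega$ with $\omega:=\Psi^{-1}\circ f\circ\Phi$. For every
bounded holomorphic function $h$ on $\D$, Theorem \ref{thm:general} gives
\begin{equation}\label{eq:hF}
 |[\zeta^m](hF)|\le\frac{R(\Pi,w)}{r}\,A_m(q)\,\|h\|_\infty .
\end{equation}
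If $h(\zeta)=\sum_jh_j\zeta^j$, then its Fej\'er mean
$\sigma_mh(\zeta):=\sum_{j<m}(1-j/m)h_j\zeta^j$ satisfies
$\|\sigma_mh\|_\infty\le\|h\|_\infty$. Comparing coefficients, we find that
$[\zeta^{m-1}](hF')=m\,[\zeta^m]\big((\sigma_mh)F\big)$. Hence \eqref{eq:hF}
implies
\begin{equation}\label{eq:hFprime}
 |[\zeta^{m-1}](hF')|\le\frac{R(\Pi,w)}{r}\,m\,A_m(q)\,\|h\|_\infty .
\end{equation}

\smallskip

(ii) Since $\Omega_0$ is convex, the Marx--Strohh\"acker theorem
\cite{Mar33,Str33} states that
$\operatorname{Re}\big((\Phi(\zeta)-z)/(R_0\zeta)\big)>1/2$ on $\D$. By the
Schwarz lemma,
\[
 \frac{R_0\,\zeta}{\Phi(\zeta)-z}=1+\zeta u(\zeta),
\]
where $u$ is holomorphic in $\D$ and $\|u\|_\infty\le1$. The substitution
$\xi=\Phi(\zeta)$ in the residue of $f'(\xi)/(\xi-z)^n$ at $\xi=z$ gives
\begin{equation}\label{eq:lagrange}
\begin{split}
 \frac{f^{(n)}(z)}{n!}
 &=\frac1{nR_0^n}\,[\zeta^{n-1}]\big(F'(\zeta)(1+\zeta u(\zeta))^n\big)\\
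 &=\frac1{nR_0^n}\sum_{m=1}^n\binom nm[\zeta^{m-1}]\big(u^{n-m}F'\big).
\end{split}
\end{equation}
By \eqref{eq:hFprime} and the identity $\frac mn\binom nm=\binom{n-1}{m-1}$,
\begin{equation}\label{eq:withu}
 \frac{|f^{(n)}(z)|}{n!}\le\frac{R(\Pi,w)}{r\,R_0^n}
 \sum_{m=1}^n\binom{n-1}{m-1}\|u\|_\infty^{\,n-m}A_m(q).
\end{equation}

\smallskip

(iii) For $q<1$ we have $A_m(q)=(q^{-m}-q^m)/(q^{-1}-q)$, and the binomial
theorem yields
\[
 \sum_{m=1}^n\binom{n-1}{m-1}A_m(q)
 =\frac{(1+q)^{n-2}}{q^{n-1}}\,(1+q+\ldots+q^n).
\]
By continuity this holds for $q=1$ as well. Moreover,
\[
 \frac1{r\,R_0^n}=\frac{r^{n-1}}{R(\Omega,z)^n},\qquad
 r=\frac{c(q)}{c(p)}=\left(p+2+\frac1p\right)\frac{q}{(1+q)^2}.
\]
Inserting these identities and $\|u\|_\infty\le1$ into \eqref{eq:withu} proves
\eqref{eq:SP}.

\smallskip

(iv) To prove sharpness, let $0<q\le p\le1$ and define $s$ by $c(s)=c(q)/c(p)$.
Take
\[
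 \Phi(\zeta):=\frac{\zeta}{1+\zeta},\qquad\Omega_0:=\Phi(\D),\qquad
 \Omega:=\Phi(D_s),\qquad\Pi:=k_p(\D),
\]
and let $f:=k_p\circ\varphi_s\circ\Phi^{-1}$ and $z:=0$. Thus $\Omega_0$ is a
half--plane, and $\Omega$ arises from it by removing a segment perpendicular to
the boundary, which is empty if $q=p$. We have $w=0$, $p(\Pi,0)=p$,
$R_0=R(\Pi,0)=1$, $r=c(s)$ and $u\equiv1$. By \eqref{eq:comp}, $F=k_q/r$. Hence
\eqref{eq:lagrange} shows that equality holds in \eqref{eq:withu}, and therefore
in \eqref{eq:SP}, for every $n$.
\end{proof}

\begin{remark}[The unit disk]
If $\Omega=\Omega_0=\D$, then $\Phi(\zeta)=(\zeta+z)/(1+\bar z\zeta)$,
$u\equiv\bar z$ and $q=p$. In this case \eqref{eq:withu} gives the pointwise
estimate
\[
 \frac{|f^{(n)}(z)|}{n!}\le\frac{R(\Pi,f(z))}{(1-|z|^2)^n}
 \sum_{m=1}^n\binom{n-1}{m-1}|z|^{n-m}A_m(p).
\]
For $z\in[0,1)$, equality holds for $f=k_p\circ\Phi^{-1}$. By rotation, the
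estimate is sharp at every point of $\D$.
\end{remark}

\end{document}
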